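\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Single-Exponential Regret for Bandit Convex Optimization over Mixed-Integer Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2016, Bubeck and Eldan proved that a learner who picks points of a convex body in $\R^d$, and sees only the value of a convex loss at each chosen point, can achieve regret $\mathrm{poly}(d,\log T)\sqrt T$ in $T$ rounds. We determine the price of $n$ further variables that must take integer values. For every compact convex set $C\subset\R^{n+d}$, the minimax regret on $C\cap(\Z^n\times\R^d)$ is at most
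\[
2^{O(n)}(d+1)^{3/2}\sqrt T\,\log^{3/2}\big((d+1)T\big),
\]
whatever the size and shape of $C$. For some sets it is at least $3^{n/2-o(n)}\sqrt T$. The price of integrality is therefore $2^{\Theta(n)}$, and it is exponentially higher than for binary variables. The main step is a Doignon-type theorem for function values: a lower bound on the integer minimum of a convex function is certified by approximate values at $2^{O(n)}$ integer points.
\end{abstract}

%%====================================%%

\section{Introduction}\label{sec:intro}

In bandit convex optimization, an adversary fixes convex functions $f_1,\dots,f_T:C\to[0,1]$, called \emph{losses}, on a compact convex set $C$. In round $t$, a randomized learner who knows $C$ and $T$ plays a point $\bx_t$ of an action set $S\subset C$ and observes only $f_t(\bx_t)$. The \emph{minimax regret} is
\begin{equation}\label{eq:regret}
\Reg_T(S)=\inf_{\text{learner}}\ \sup_{f_1,\dots,f_T}\ \left(\E\sum_{t=1}^Tf_t(\bx_t)-\inf_{\bx\in S}\sum_{t=1}^Tf_t(\bx)\right).
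\end{equation}
A central result of the theory, due to Bubeck and Eldan \cite{BE}, is that $\Reg_T(S)\le\mathrm{poly}(d,\log T)\sqrt T$ when $S=C\subset\R^d$.

Some decisions, such as the number of servers to run, cannot be tried at fractional values. The action set is then a \emph{mixed-integer convex set}
\[
S=C\cap(\Z^n\times\R^d),\qquad C\subset\R^{n+d}.
\]
The continuous methods learn by perturbing a point slightly, and in $S$ such perturbations are not available.

\paragraph{The price of integrality:}
Two observations frame the problem.
\begin{enumerate}[(i)]
\item Every function on $\{0,1\}^n$ extends to a convex function on the cube. This case is thus a bandit with $2^n$ unrelated arms, and its regret is $\Omega(2^{n/2}\sqrt T)$ for $T\ge2^n$ \cite{ACFS}.
\item Ignoring convexity on $\{1,\dots,R\}^n$ gives regret $R^{n/2}\sqrt T$, up to a logarithm \cite{ACFS}. This is useless once $R^n\ge T$.
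\end{enumerate}
It is natural to ask whether a single exponential, as in (i), is always enough.

\begin{question}\label{q:main}
Is $\Reg_T(S)\le2^{O(n)}\,\mathrm{poly}(d,\log T)\sqrt T$ for every mixed-integer convex set $S$? If so, is the binary cube the worst case?
\end{question}

\paragraph{Earlier results:}
For $n=0$, the study of sublinear regret goes back to Kleinberg \cite{Kleinberg} and to Flaxman, Kalai and McMahan \cite{FKM}. Up to logarithms, the rate $\sqrt T$ was reached for $d=1$ in \cite{BDKP} and for all $d$ in \cite{BE}. The dependence on $d$ was then lowered to $d^{9.5}$ \cite{BLE}, to $d^{2.5}$ \cite{Lat20}, and recently to $d^{3/2}$ by Bakhtiari, Jamieson, Lattimore and Ratliff \cite{BJLR}.

With integer variables, most of what is known concerns one fixed function. If subgradients are available, the governing quantity is $2^n$, the Helly number of $\Z^n$ \cite{Doignon}. An integer minimum is certified by $2^n$ subgradient inequalities \cite{BOW}, and the same factor appears in the oracle complexity \cite{BO,BJKM}. Minimization from exact values or comparisons at integer points is studied in \cite{Chirkov,LLPW}. Online problems with discrete and continuous variables are considered in \cite{Ye} under submodularity assumptions. We know of no published bound of order $\sqrt T$ for general convex losses with $n\ge2$ that is uniform in the size of $S$.

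Our main external tool comes from integer programming. The subspace flatness theorem gives running time $(\log n)^{O(n)}$ \cite{RR}, and the logarithm in that theorem cannot be removed (see \cite{WX}). Luo \cite{Luo} recently obtained running time $2^{O(n)}$ by charging the whole search tree to a potential defined by polynomial interpolation. Letwin, Reis and Rothvoss obtained randomized single-exponential algorithms concurrently (see \cite[Section 1]{Luo}). We use Luo's potential.

\paragraph{Our contributions:}
We answer the first part of Question~\ref{q:main} positively and the second part negatively.
\begin{itemize}
\item If a convex function $g$ is positive on the integer points of a compact convex set in $\R^n$, then $2^{O(n)}$ of these points suffice to prove it. Every convex function within relative error $1/8$ of $g$ on them is positive on all the integer points (Theorem~\ref{thm:certificate}).
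\item Every mixed-integer convex set has minimax regret at most $2^{O(n)}(d+1)^{3/2}\sqrt T$, up to a logarithmic factor in $d$ and $T$ (Theorem~\ref{thm:main}). There is no dependence on a diameter or a Lipschitz constant.
\item Some sets have minimax regret at least $3^{n/2-o(n)}\sqrt T$ (Theorem~\ref{thm:lower}).
\end{itemize}
The exponent of $d$ matches that of \cite{BJLR}, and we claim nothing new for $n=0$. We do not determine the base of the exponential, which our bounds place between $\sqrt3$ and $2^{11}$. As in \cite{BDKP,BE,Lat20}, the learner comes from a minimax argument, and we make no claim about its running time.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:integer} treats the pure integer case and proves the certificate theorem. Section~\ref{sec:general} adds the continuous variables and proves both regret bounds. These two sections begin with an outline, continue with technical lemmas, and then give their main results.

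%%====================================%%

\section{Preliminaries}\label{sec:prelim}

Throughout, $n,d\ge0$, the set $S=C\cap(\Z^n\times\R^d)$ is nonempty, $T\ge2$ and $\delta=1/T$. Points of $\R^{n+d}$ are written $\bx=(z,x)$. The \emph{fiber} over $z$ is $C_z=\{x:(z,x)\in C\}$. For a compact convex set $K$ with centroid $c$, taken in its affine hull, we put $K^\delta=c+(1-\delta)(K-c)$. We write $S^\delta$ for the union of the sets $\{z\}\times C_z^\delta$ over the finitely many $z\in\Z^n$ with $C_z\neq\emptyset$. Moving a point a fraction $\delta$ of the way towards another point of $C$ increases any loss by at most $\delta$.

\subsection{Some facts about convex bodies}

The \emph{covering radius} of a compact convex set $K\subset\R^k$ is
\[
\cov(K)=\inf\{t>0:\ tK+\Z^k=\R^k\}.
\]
It is infinite if $K$ has empty interior. We have $\cov(K)\le t$ exactly when every translate of $tK$ contains an integer point.

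Let $K\subset\R^k$ be a convex body with centroid $0$, and let $M=K\cap(-K)$. It is classical that $-K\subset kK$. By \cite{MP} and \cite{RS}, respectively,
\[
\vol(M)\ge2^{-k}\vol(K)\qquad\text{and}\qquad\vol(K-K)\le4^k\vol(K).
\]
An \emph{$sM$-net} of a bounded set $E$ is a maximal subset $N\subset E$ in which no two distinct points differ by an element of $sM$. Then $E\subset N+sM$, and the sets $p+\frac s2M$ with $p\in N$ are disjoint. Comparing volumes gives
\begin{align}
|N|&\le5^k2^k=10^k&&\text{if $E=K$ and $s=\tfrac12$},\label{eq:net1}\\
|N|&\le121^k8^k=968^k&&\text{if $E$ lies in a translate of $60s(K-K)$}.\label{eq:net2}
\end{align}

\subsection{Interpolation score}

The following notions are from \cite[Section 2.1]{Luo}, with the parameter $b$ of that paper set to $1$. Let $A\subset\Z^k$ be finite and nonempty. A \emph{pricing} $v$ consists of a basis $\ell_1,\dots,\ell_k$ of the linear forms on $\R^k$ and prices $v_1,\dots,v_k\in[0,1]$. The monomial $\ell_1^{a_1}\cdots\ell_k^{a_k}$ has cost $\sum_ia_iv_i$. Let $D_{A,v}(c)$ be the dimension of the space of functions on $A$ spanned by the monomials of cost at most $c$. The \emph{score} of $v$ is
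\[
\int_0^{s(v)}D_{A,v}(c)\,dc,\qquad\text{where}\quad s(v)=1+\sum_{i=1}^k(3v_i+v_i^2).
\]
The minimum score is attained. Indeed, only monomials with all $a_i<|A|$ matter, these have finitely many patterns of linear dependence on $A$, and for each pattern the score is continuous in the prices.

\begin{theorem}[{Luo \cite[Section 2.2 and Theorem 5.1]{Luo}}]\label{thm:luo}
If a pricing of minimum score has all its prices positive, then every translate of $\frac13\conv(A)$ contains an integer point.
\end{theorem}

For a finite nonempty $A\subset\Z^n$, let $\dim A=k$ be the dimension of $\aff(A)$, and identify $\aff(A)\cap\Z^n$ with $\Z^k$. We write $\sigma(A)$ for the minimum score and $\cov(A)$ for the covering radius of $\conv(A)$ in these coordinates. Neither depends on the identification. A single point has $\sigma=1$.

\subsection{Information ratio}

The next lemma is the argument of Russo and Van Roy \cite{RVR}, combined with minimax duality as in \cite{BDKP,BE,Lat20}. We include the proof because our action set is not convex.

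\begin{lemma}\label{lem:reduction}
Let $\Net\subset S^\delta$ be finite and let $\alpha,\beta\ge0$. Suppose that for every probability measure $\mu$ on $\Net$ and all losses $(f_\bx)_{\bx\in\Net}$, with $\bar f=\sum_\bx\mu(\bx)f_\bx$, there is a probability measure $\rho$ on $S^\delta$ such that
\begin{equation}\label{eq:ratio}
\int\bar f\,d\rho-\sum_\bx\mu(\bx)f_\bx(\bx)\le\alpha+\left(\beta\sum_\bx\mu(\bx)\int(f_\bx-\bar f)^2\,d\rho\right)^{1/2}.
\end{equation}
Then some learner has expected regret at most $1+\alpha T+\sqrt{\beta T\log|\Net|}$ against the best point of $\Net$, for every sequence of losses.
\end{lemma}

\begin{proof}
We consider learners that play in $S^\delta$ and use only a random bit with mean $f_t(\bx_t)$ in round $t$.

First let the sequence of losses be drawn from a known, finitely supported prior, and let $\bx^*$ be its best point in $\Net$. In round $t$, let $\mu$ be the law of $\bx^*$ given the history. Let $f_\bx$ be the expectation of $f_t$ given the history and $\bx^*=\bx$, and play according to $\rho$. Only two integrals against $\rho$ matter, so we may take $\rho$ finitely supported. The left side of \eqref{eq:ratio} is the conditional expected regret of the round. By Pinsker's inequality, the sum on the right side is at most the information that the round gives about $\bx^*$. In expectation these amounts add up to at most $\log|\Net|$. By Cauchy--Schwarz, the expected regret is at most $\alpha T+\sqrt{\beta T\log|\Net|}$.

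By the minimax theorem, for any finite family of loss sequences one learner is within $1/2$ of this bound on all of them. Losses are bounded and equicontinuous on $S^\delta$. So for any $\eta>0$ we can choose the family to approximate every sequence within $\eta$ on $S^\delta$. Such a perturbation changes the law of the play by at most $T\eta$ in total variation, and the regret by at most $(T^2+2T)\eta$. This is at most $1/2$ for small $\eta$.
\end{proof}

%%====================================%%

\section{The pure integer case}\label{sec:integer}

In this section $P\subset\R^n$ is compact and convex, and $g:P\to\R$ is convex and positive on $P\cap\Z^n$. We say that a set $X\subset P\cap\Z^n$ \emph{certifies} a point $z\in P\cap\Z^n$ if every convex $f:P\to\R$ with
\begin{equation}\label{eq:close}
\tfrac78\,g(x)\le f(x)\le\tfrac98\,g(x)\qquad\text{for all }x\in X
\end{equation}
satisfies $f(z)>0$. Every point certifies itself, and enlarging $X$ preserves the property.

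We want one set of size $2^{O(n)}$ that certifies all the integer points. The basic deduction is the usual one in derivative-free convex optimization (see \cite{Chirkov,LLPW}): if $x$ lies between $y$ and $z$, and $f$ is small at $y$ and large at $x$, then $f(z)$ is large. We proceed in three steps.
\begin{enumerate}
\item A body of small covering radius contains $2^{O(n)}$ integer points whose convex hull contains a fixed homothet of the body (Lemma~\ref{lem:hull}). For a sublevel set of $g$, this bounds $f$ from above on the homothet.
\item We do this just above the lowest level at which the covering radius is small. Within a residue class modulo $8$, a further $2^{O(n)}$ points then certify everything except a set of large covering radius (Lemma~\ref{lem:step}).
\item That set splits into pieces of lower dimension, and we recurse. The score bounds the total number of pieces (Lemma~\ref{lem:score}).
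\end{enumerate}

\subsection{Technical Lemmas for the pure integer case}

In the first lemma we shrink a body by a homothety to leave room for a lattice cell. This device is used in \cite{BO,CS} to compare mixed-integer and continuous volumes. We combine it with dithered rounding, whose mean error does not depend on the point being rounded.

\begin{lemma}\label{lem:hull}
Let $L\subset\R^k$ be a convex body with centroid $c$ and $\cov(L)\le\frac1{10}$, and put $K=L-c$. There are $y\in2\Z^k$ and $X_0\subset L\cap\Z^k$ such that
\[
|X_0|\le(k+1)10^k\qquad\text{and}\qquad y+\tfrac15K\subset\conv(X_0).
\]
\end{lemma}

\begin{proof}
Choose a Borel fundamental domain $\Omega\subset\frac1{10}K$ of $\Z^k$. Let $U$ be uniform on $\Omega$, and let $w=\E U$. Given $p\in c+\frac45K$, there is a unique $U'\in\Omega$ with $p+U+U'\in\Z^k$, and $U'$ is also uniform on $\Omega$. This integer point lies in $p+\frac15K\subset L$ and has mean $p+2w$. By Carath\'eodory's theorem, $p+2w$ is a convex combination of at most $k+1$ points of $L\cap\Z^k$.

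Let $N$ be a $\frac12(K\cap(-K))$-net of $K$. Then $K\subset\conv(N)+\frac12K$, and comparing support functions gives $\frac12K\subset\conv(N)$. Let $X_0$ collect the integer points found above for all $p\in c+\frac45N$. Its size is as claimed by \eqref{eq:net1}, and
\[
c+2w+\tfrac25K\subset\conv(X_0).
\]
Every translate of $\frac15K$ meets $2\Z^k$, so we can take $y\in2\Z^k\cap(c+2w+\frac15K)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $k\ge1$, let $P\subset\R^k$ be compact and convex, and let $g:P\to\R$ be continuous, convex and positive on $P\cap\Z^k$. Let $A\subset P\cap8\Z^k$. There is $X\subset P\cap\Z^k$ with $|X|\le2000^k$ such that the set $A'$ of points of $A$ not certified by $X$ satisfies
\[
\cov(\conv(A'))>\tfrac1{20}.
\]
\end{lemma}

\begin{proof}
If $\cov(P)>\frac1{10}$, take $X=\emptyset$. Otherwise, write $L(t)=\{x\in P:g(x)\le t\}$ and let
\[
\lambda=\inf\{t:\ \cov(L(t))\le\tfrac1{10}\}.
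\]
Each sublevel set in this infimum contains an integer point, so $\lambda>0$. Apply Lemma~\ref{lem:hull} to $L=L(\frac32\lambda)$ to obtain $K$, $y$ and $X_0$. Put $M=K\cap(-K)$, and let $\|\cdot\|$ be the norm with unit ball $K-K$.

We record two facts. First, a convex $f$ that satisfies \eqref{eq:close} on $X_0$ also satisfies
\begin{equation}\label{eq:upper}
f\le\tfrac{27}{16}\lambda\qquad\text{on }y+\tfrac15K.
\end{equation}
Second, by compactness there is $a\in P$ with $g(a)\le\lambda$. Then $\frac12(a+L(2\lambda))\subset L$, so $L(2\lambda)$ has diameter at most $2$. Since $y\in L$, this gives
\begin{equation}\label{eq:outside}
g(x)>2\lambda\qquad\text{for all }x\in P\text{ with }\|x-y\|>2.
\end{equation}

\emph{Near points.} Let $A_1$ be the set of $z\in A$ with $\|z-y\|\le12$ and $g(\frac{y+z}2)\ge\lambda$. Let $N_1$ be a $\frac15M$-net of $A_1$, and put
\[
X_1=\{\tfrac12(y+v):v\in N_1\}\subset P\cap\Z^k.
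\]
Given $z\in A_1$, choose $v\in N_1$ with $v-z\in\frac15M$. The point $x=\frac12(y+v)$ is the midpoint of $z$ and $y+v-z$, and the latter lies in $y+\frac15K$. If $f$ satisfies \eqref{eq:upper} and $f(z)\le0$, then
\[
f(x)\le\tfrac{27}{32}\lambda<\tfrac78\lambda\le\tfrac78g(x).
\]
Hence $X_0\cup X_1$ certifies every point of $A_1$.

\emph{Far points.} Let $A_2$ be the set of $z\in A$ with $\|z-y\|>12$. For such $z$, put $t_z=3/\|z-y\|<\frac14$ and $p_z=y+t_z(z-y)$. Let $N_2$ be a $\frac1{20}M$-net of $\{p_z:z\in A_2\}$. For each $p\in N_2$ choose an integer point $x_p\in p+\frac1{10}K$, and let $X_2$ be the set of these points.

Given $z\in A_2$, choose $p\in N_2$ with $p-p_z\in\frac1{20}M$. Since $\frac3{20}\le\frac15(1-t_z)$,
\[
x_p\in p_z+\tfrac3{20}K\subset t_zz+(1-t_z)\big(y+\tfrac15K\big).
\]
Every $p\in N_2$ is itself some $p_z$, so this also shows that $X_2\subset P$. Moreover, $\|x_p-y\|\ge3-\frac1{10}>2$. If $f$ satisfies \eqref{eq:upper} and $f(z)\le0$, then \eqref{eq:outside} gives
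\[
f(x_p)\le\tfrac{27}{16}\lambda<\tfrac78\cdot2\lambda<\tfrac78g(x_p).
\]
Hence $X_0\cup X_2$ certifies every point of $A_2$.

Let $X=X_0\cup X_1\cup X_2$. The bound \eqref{eq:net2} applies to both $N_1$ and $N_2$, so $|X|\le20^k+2\cdot968^k\le2000^k$. Every $z\in A'$ has $g(\frac{y+z}2)<\lambda$. As $A'$ is finite, $\frac12(y+\conv(A'))\subset L(t)$ for some $t<\lambda$. By the choice of $\lambda$, it follows that $2\cov(\conv(A'))>\frac1{10}$.
\end{proof}

The last lemma is the budget argument of \cite[Section 2.1]{Luo}. We state it in a form that lets us discard arbitrary points between two branchings.

\begin{lemma}\label{lem:score}
Let $A\subset\Z^n$ be finite and nonempty, with $\dim A=k$.
\begin{enumerate}[(a)]
\item $1\le\sigma(A)\le32^k$.
\item If $\emptyset\ne A'\subset A$, then $\sigma(A')\le\sigma(A)$.
\item If $k\ge1$ and $\cov(A)>\frac13$, then $A$ has a partition into sets $A_j$ of dimension less than $k$ with $\sum_j\sigma(A_j)\le\sigma(A)$.
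\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n=k$. The constant monomial gives $\sigma(A)\ge1$. With all prices equal to $1$, the score is at most $\sum_{j=0}^{4k}\binom{k+j}k=\binom{5k+1}{k+1}\le2^{5k}$. This proves (a).

Let $v$ be a pricing of minimum score, and let $\emptyset\ne A'\subset A$. Some of the forms $\ell_i$ restrict to a basis of the linear forms on the direction space of $\aff(A')$. Keeping only these, with their prices, gives a pricing for $A'$. It has no new monomials and its cutoff is at most $s(v)$. Hence
\begin{equation}\label{eq:restrict}
\sigma(A')\le\int_0^{s(v)}D_{A',v}(c)\,dc.
\end{equation}
Since $D_{A',v}\le D_{A,v}$, this proves (b).

Under the assumptions of (c), Theorem~\ref{thm:luo} shows that some price vanishes, say $v_1=0$. Partition $A$ according to the value of $\ell_1$. The indicator of each part $A_j$ is a polynomial in $\ell_1$, and multiplying by it costs nothing. Thus $D_{A,v}=\sum_jD_{A_j,v}$, and (c) follows by summing \eqref{eq:restrict}.
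\end{proof}

\subsection{Main result for the pure integer case}

\begin{theorem}\label{thm:certificate}
Let $P\subset\R^n$ be compact and convex, and let $g:P\to\R$ be convex and positive on $P\cap\Z^n$. There is $X\subset P\cap\Z^n$ with $|X|\le2^{20n}$ such that every convex $f:P\to\R$ with $|f-g|\le g/8$ on $X$ is positive on $P\cap\Z^n$.
\end{theorem}

\begin{proof}
Replace $P$ by $\conv(P\cap\Z^n)$, and $g$ by the largest convex function on it with the same values at the integer points. Then $g$ is polyhedral, and hence continuous.

We claim that any set $a+8A\subset P$, with $a\in\Z^n$, $A\subset\Z^n$ and $\dim A=k$, is certified by at most
\[
(k+1)\,2000^k\,\sigma(A)
\]
points. We argue by induction on $k$. For $k=0$, the single point certifies itself.

For $k\ge1$, apply Lemma~\ref{lem:step} inside $\aff(a+8A)$, using lattice coordinates with origin in $a+8A$. Write the set of uncertified points as $a+8A'$. If $A'$ is empty, we are done. Otherwise, $A'$ has a partition into sets $A_j$ of dimension less than $k$ with $\sum_j\sigma(A_j)\le\sigma(A')$. This is trivial if $\dim A'<k$. If $\dim A'=k$, then $\cov(A')>\frac8{20}>\frac13$, and Lemma~\ref{lem:score}(c) applies. By induction and Lemma~\ref{lem:score}(a),(b), the number of points used is at most
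\[
2000^k+k\,2000^{k-1}\sum_j\sigma(A_j)\le(k+1)\,2000^k\sigma(A).
\]
This proves the claim. Applying it to the residue classes of $P\cap\Z^n$ modulo $8$ gives
\[
|X|\le8^n(n+1)\,2000^n\,32^n\le2^{20n}.\qedhere
\]
\end{proof}

%%====================================%%

\section{The general case}\label{sec:general}

We return to $S=C\cap(\Z^n\times\R^d)$ and verify the hypothesis of Lemma~\ref{lem:reduction}. Roughly, we must find cheap actions at which a loss with a smaller minimum than $\bar f$ differs visibly from $\bar f$.
\begin{enumerate}
\item \textbf{Reduce the number of comparators.} A finite set whose size depends only on $n$, $d$ and $T$ is almost as good as $S$ (Lemma~\ref{lem:net}).
\item \textbf{Explore one fiber.} One distribution on a fiber detects any change in the minimum over that fiber (Lemma~\ref{lem:fiber}).
\item \textbf{Choose the fiber.} The minimum over $C_z$ is a convex function of $z$. By Theorem~\ref{thm:certificate}, it must change over one of $2^{20n}$ integer points (Lemma~\ref{lem:ratio}). The change is proportional to the cost of playing there, because the error in that theorem is relative.
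\end{enumerate}
Throughout, we put
\[
\tau=\sqrt{2\log\big(6(d+1)T^2\big)}\qquad\text{and}\qquad B=1+3072\,d\tau.
\]

\subsection{Technical Lemmas for the general case}

\begin{lemma}\label{lem:net}
Let $m=n+d+1$. There is $\Net\subset S^\delta$ with $|\Net|\le(2mT)^{2m}$ such that for each $\bx\in S$, some $\mathbf u\in\Net$ satisfies $f(\mathbf u)\le f(\bx)+2\delta$ for every loss $f$.
\end{lemma}

\begin{proof}
Let $q=mT$, and split $S$ according to the residue of its integer coordinates modulo $q$. Fix a nonempty class $E$, which is compact. Choose a simplex of largest volume in $\aff(E)$ with vertices in $E$. By maximality, the barycentric coordinates of all points of $E$ lie in $[-1,1]$. List the vertices, with repetitions if needed, as $\mathbf v_1,\dots,\mathbf v_m$, and let $\mathbf b$ be their average. The barycentric coordinates of $\mathbf b$ are at least $1/m$.

There is a subset of $E$ of size at most $(2q)^m$ such that each $\bx\in E$ is within $1/q$ of one of its points $\bx'$ in every barycentric coordinate. The point
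\[
\mathbf u'=(1-\delta)\bx'+\delta\mathbf b=\bx'+\frac1q\sum_{j=1}^m(\mathbf v_j-\bx')
\]
belongs to $S$. It also equals $(1-\delta)\bx+\delta\mathbf b'$, where $\mathbf b'=\mathbf b+(T-1)(\bx'-\bx)$ has nonnegative barycentric coordinates. So $\mathbf b'\in C$ and $f(\mathbf u')\le f(\bx)+\delta$. Finally, move $\mathbf u'$ a fraction $\delta$ of the way towards the centroid of its fiber to obtain $\mathbf u\in S^\delta$. This produces at most $q^n(2q)^m$ points in total.
\end{proof}

The next lemma is purely continuous. Contracting a Gaussian towards the unknown minimizer is an idea from \cite{BLE}, and the extension by a gauge is standard (see \cite{LatBook}).

\begin{lemma}\label{lem:fiber}
Let $K\subset\R^d$ be nonempty, compact and convex, let $g:K\to[0,1]$ be convex, and let $B\delta\le\varepsilon\le1$. There is a probability measure $\rho$ on $K^\delta$ such that $\int g\,d\rho\le\inf g+\varepsilon$ and
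\[
\int(f-g)^2\,d\rho\ge\frac{\varepsilon^2}{B^2}
\]
for every convex $f:K\to[0,1]$ with $|\inf f-\inf g|\ge\varepsilon$.
\end{lemma}

\begin{proof}
This is clear if $K$ is a point. Otherwise we may assume that $K$ is a convex body in $\R^k$ with centroid $0$, where $1\le k\le d$. Note that $\delta\le\varepsilon/16$.

\emph{Extension.} Let $\pi$ be the gauge of $K^\delta$, and put $p=\max\{1,\pi\}$ and $r(x)=x/p(x)\in K^\delta$. For convex $f:K\to[0,1]$, define
\[
\tilde f(x)=p(x)f(r(x))+\frac{p(x)-1}\delta,\qquad x\in\R^k.
\]
To see that $\tilde f$ is convex, consider the jointly convex function $\Phi(x,s)=sf(x/s)+(s-1)/\delta$. It is defined for $s\ge(1-\delta)p(x)$, and $\Phi(x,p(x))\ge\Phi(x,(1-\delta)p(x))$. Hence it is nondecreasing in $s\ge p(x)$, and $\tilde f(x)=\min_{s\ge p(x)}\Phi(x,s)$ is convex. We also have $\tilde f=f$ on $K^\delta$, and
\begin{equation}\label{eq:extension}
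f\circ r\le\tilde f\le\frac{2p}\delta,\qquad|\tilde f-\tilde g|\le|(f-g)\circ r|+\delta\tilde g.
\end{equation}

\emph{The measure.} Let $\xi$ be a standard Gaussian vector in $\R^k$, and let $\kappa=\varepsilon/(16d)$. Choose $c\in\R^k$ and an invertible matrix $A$ minimizing
\[
\E\,\tilde g(c+A\xi)-\kappa\log|\det A|.
\]
A minimizer exists because $\tilde g$ is nonnegative and grows linearly. Put $Y=c+A\xi$ and $a=\E\tilde g(Y)$, and let $\rho$ be the law of $r(Y)$. For $y\in K^\delta$ and $0<t<1$, convexity and minimality give
\[
(1-t)a+tg(y)\ge\E\tilde g((1-t)Y+ty)\ge a+\kappa k\log(1-t).
\]
Letting $t\to0$, we get $a\le g(y)+\kappa d$. Therefore
\begin{equation}\label{eq:a}
\inf g\le\int g\,d\rho\le a\le\inf g+\delta+\kappa d\le\inf g+\frac\varepsilon8\le2.
\end{equation}
Write $s^2=\int(f-g)^2d\rho$ with $s\ge0$. If $\inf f\ge\inf g+\varepsilon$, then \eqref{eq:a} gives $s\ge\frac78\varepsilon$, and we are done. Otherwise there is $y\in K^\delta$ with
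\[
f(y)\le\inf g-\varepsilon+2\delta\le a-\tfrac78\varepsilon.
\]

\emph{A nearby Gaussian.} Write $A^{-1}(y-c)=Ru$ with $R\ge0$ and $u$ a unit vector. Put
\[
t=\frac1{4\max\{R,d\}},\qquad w=\frac12\Big(1+\frac{u^\top\xi}\tau\Big),\qquad W=(1-w)c+wy,
\]
and let $Y'=(1-t)Y+tW$. Then
\[
Y'=c+A\Big(\frac{tR}2u+J\xi\Big),\qquad\text{where}\quad J=(1-t)I+\frac{tR}{2\tau}uu^\top.
\]
The density of $N(\nu,\varsigma^2)$ with respect to $N(0,1)$ has second moment
\[
\big(1-(\varsigma^2-1)^2\big)^{-1/2}\exp\big(\nu^2/(2-\varsigma^2)\big).
\]
In the $k-1$ directions orthogonal to $u$, we have $\nu=0$ and $|\varsigma^2-1|\le\frac1{2d}$. In direction $u$, we have $|\nu|\le\frac18$ and $\frac34\le\varsigma\le\frac98$. So the density of $Y'$ with respect to $Y$ has second moment at most $4$. By Cauchy--Schwarz, $\E|(f-g)(r(Y'))|\le2s$.

We now estimate $\E\tilde f(Y')$ from both sides. By minimality,
\[
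\E\tilde g(Y')\ge a+\kappa\log\det J\ge a+\eta,\qquad\text{where}\quad\eta=\kappa\Big(\frac{tR}{4\tau}-2dt\Big)\le1.
\]
Together with \eqref{eq:extension}, this gives
\begin{equation}\label{eq:below}
\E\tilde f(Y')\ge a+\eta-3\delta-2s.
\end{equation}

For the other side, put $b=\E\tilde f(Y)$. By Jensen's inequality and \eqref{eq:extension}, $\tilde f(c)\le b\le a+s+2\delta$. When $|u^\top\xi|\le\tau$, we have $w\in[0,1]$ and so $\tilde f(W)\le(1-w)b+wf(y)$. By symmetry, this event contributes at most $\frac12(b+f(y))$ to $\E\tilde f(W)$.

When $|u^\top\xi|>\tau$, both $|w|$ and $|1-w|$ are at most $|u^\top\xi|$. We have $\pi(y)\le1$ and $\pi(c)\le\E p(Y)\le1+\delta a\le2$, and $\pi(-x)\le d\pi(x)$ for all $x$. Hence $p(W)\le3d|u^\top\xi|$. By \eqref{eq:extension}, this event contributes at most $(6d/\delta)e^{-\tau^2/2}\le\delta$. Consequently,
\begin{equation}\label{eq:above}
\E\tilde f(Y')\le\Big(1-\frac t2\Big)b+\frac t2f(y)+\delta\le a+s+3\delta-\frac7{16}t\varepsilon.
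\end{equation}

Comparing \eqref{eq:below} with \eqref{eq:above}, and using that $t=\frac1{4d}$ or $tR=\frac14$, we obtain
\[
3s+6\delta\ge\frac5{16}t\varepsilon+\frac{tR\,\varepsilon}{64d\tau}\ge\frac\varepsilon{256d\tau}\ge\frac{12\varepsilon}B.
\]
Since $\delta\le\varepsilon/B$, it follows that $s\ge\varepsilon/B$.
\end{proof}

\begin{lemma}\label{lem:ratio}
For every finite $\Net\subset S^\delta$, the hypothesis of Lemma~\ref{lem:reduction} holds with
\[
\alpha=18B\delta\qquad\text{and}\qquad\beta=2304\cdot2^{20n}B^2\log T.
\]
\end{lemma}

\begin{proof}
Let $f_*=\inf_S\bar f$, and choose $\bx_0\in S^\delta$ with $\bar f(\bx_0)\le f_*+2\delta$. Put $\Delta(\bx)=f_*-f_\bx(\bx)\le1$ and $\bar\Delta=\sum_\bx\mu(\bx)\Delta(\bx)$. If $\bar\Delta\le16B\delta$, the point mass at $\bx_0$ satisfies \eqref{eq:ratio}. So assume $\bar\Delta>16B\delta$. We have
\[
\frac{\bar\Delta}2\le\int_{\bar\Delta/2}^1\mu(\Delta\ge\varepsilon)\,d\varepsilon\qquad\text{and}\qquad\int_{\bar\Delta/2}^1\frac{d\varepsilon}\varepsilon<\log T.
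\]
Hence there is $\varepsilon\in[\bar\Delta/2,1]$ with $\mu(\Delta\ge\varepsilon)\ge\bar\Delta/(2\varepsilon\log T)$.

On the projection $P$ of $C$ onto $\R^n$, define the convex functions
\[
g(z)=\inf_{x\in C_z}\bar f(z,x)-f_*+\varepsilon,\qquad g_\bx(z)=\inf_{x\in C_z}f_\bx(z,x)-f_*+\varepsilon.
\]
Then $\varepsilon\le g\le2$ on $P\cap\Z^n$. Let $X$ be the set given by Theorem~\ref{thm:certificate} for $g$. If $\Delta(\bx)\ge\varepsilon$, then $g_\bx$ is nonpositive at the integer part of $\bx$, so $|g_\bx-g|>g/8$ at some point of $X$. By the pigeonhole principle, there is $z\in X$ such that, with $\gamma=g(z)$,
\begin{equation}\label{eq:mass}
\mu\Big(\Big\{\bx:\ |g_\bx(z)-g(z)|>\frac\gamma8\Big\}\Big)\ge\frac{\bar\Delta}{2^{20n+1}\varepsilon\log T}.
\end{equation}

Apply Lemma~\ref{lem:fiber} to $\bar f(z,\cdot)$ on $C_z$, with parameter $\gamma/8\in[B\delta,1]$. It gives a measure $\rho_z$ on $\{z\}\times C_z^\delta$ with $\int\bar f\,d\rho_z\le f_*+2\gamma$. Let $\rho$ follow $\rho_z$ with probability $\theta=\bar\Delta/(2\gamma)\le1$, and choose $\bx_0$ otherwise. The left side of \eqref{eq:ratio} is at most $2\delta+2\theta\gamma+\bar\Delta\le3\bar\Delta$. By \eqref{eq:mass} and $\gamma\ge\varepsilon$,
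\[
\sum_\bx\mu(\bx)\int(f_\bx-\bar f)^2d\rho\ge\theta\cdot\frac{\bar\Delta}{2^{20n+1}\varepsilon\log T}\cdot\frac{\gamma^2}{64B^2}\ge\frac{(3\bar\Delta)^2}\beta.\qedhere
\]
\end{proof}

\subsection{Main result for the general case}

\begin{theorem}\label{thm:main}
There is a universal constant $c$ with the following property. For every compact convex $C\subset\R^{n+d}$ with $S=C\cap(\Z^n\times\R^d)\neq\emptyset$, and every $T\ge2$,
\[
\Reg_T(S)\le c\,2^{11n}(d+1)^{3/2}\sqrt T\,\log^{3/2}\big((d+1)T\big).
\]
If $d=0$, then $\Reg_T(S)\le c\,2^{11n}\sqrt T\log T$.
\end{theorem}

\begin{proof}
Let $\Net$ be the set of Lemma~\ref{lem:net}, and let $m=n+d+1$. Competing with $\Net$ instead of $S$ costs at most $2\delta T=2$. Lemmas~\ref{lem:reduction} and~\ref{lem:ratio} give
\[
\Reg_T(S)\le3+18B+48\cdot2^{10n}B\sqrt{2mT\log T\,\log(2mT)}.
\]
We have $m\log(2mT)=O\big(4^n(d+1)\log((d+1)T)\big)$. Moreover, $B=O\big((d+1)\log^{1/2}((d+1)T)\big)$ in general, and $B=1$ when $d=0$. Both bounds follow.
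\end{proof}

\begin{remark}
The learner uses only a random bit with mean $f_t(\bx_t)$. The theorem therefore also holds when the observed value is a random variable in $[0,1]$ with that mean. For a fixed loss, returning a uniformly random played point gives expected error $\varepsilon$ after $2^{O(n)}(d+1)^3\varepsilon^{-2}$ noisy evaluations, up to logarithmic factors. All these evaluations are at points of $S$.
\end{remark}

\subsection{A lower bound beyond the binary cube}

We now construct a convex function with $3^{n-o(n)}$ integer points, any one of which can be lowered to zero without changing the others. The lattice comes from a binary code. This keeps all the values within a factor $2^{o(n)}$ of each other, so no point is much easier to test than the rest.

Let $\mathcal C\subset\mathbb F_2^n$ be a linear code that contains the all-ones word and has minimum distance at least $D\ge1$. Put
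\[
\Lambda=\{x\in\Z^n:\ x\bmod2\in\mathcal C\},\qquad V=\Lambda\cap[-1,1]^n.
\]
The set $V$ contains all the vertices of the cube. For $x\in V$, let $h(x)=2^{|\supp x|/D}$. For $z\in V$, let $h_z$ agree with $h$ except that $h_z(z)=0$.

\begin{lemma}\label{lem:hard}
The functions $h$ and $h_z$ extend to convex functions from $[-1,1]^n$ to $[0,2^{n/D}]$.
\end{lemma}

\begin{proof}
Say that $y$ \emph{extends} $x$ if $y_i=x_i$ for all $i\in\supp x$. Fix $z\in V$ and $x\in V\setminus\{z\}$. If $z$ extends $x$, let $\psi(y)$ be the average of $z_iy_i$ over $i\in\supp z\setminus\supp x$. Otherwise let $\psi=0$. Define the affine function
\[
\ell_x(y)=h(x)\Big(1-\psi(y)-2\sum_{i\in\supp x}(1-x_iy_i)\Big).
\]
Then $\ell_x(x)=h(x)$ and $\ell_x(z)\le0$. If $y\in V$ does not extend $x$, then $\ell_x(y)\le0$, because $|\psi|\le1$. If $y\in V\setminus\{x\}$ extends $x$, their supports differ by a nonzero codeword, so $\ell_x(y)\le2h(x)\le h(y)$.

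Thus the maximum of $0$ and all the $\ell_x$ is a convex extension of $h_z$. It is at most $2^{n/D}$ at the vertices, and hence on the cube. For $h$, use all $x\in V$ and take $\psi=0$.
\end{proof}

With $\mathcal C=\mathbb F_2^n$ and $D=1$, the lemma shows that the set $X$ of Theorem~\ref{thm:certificate} may need $3^n$ points.

\begin{theorem}\label{thm:lower}
For all $n\ge2$ and $d\ge0$, there is a parallelotope $C\subset\R^{n+d}$ such that $S=C\cap(\Z^n\times\R^d)$ satisfies
\[
\Reg_T(S)\ge3^{n/2}\,e^{-O(\sqrt{n\log n})}\sqrt T\qquad\text{for all }T\ge3^n.
\]
\end{theorem}

\begin{proof}
Let $D=\lceil\sqrt{n/\log n}\,\rceil$, and let $\mathcal C$ be maximal among the codes allowed above. Every word is then at distance less than $D$ from $\mathcal C$, so the dual code satisfies $|\mathcal C^\perp|\le n^D$. All words of $\mathcal C^\perp$ have even weight. Expanding the indicator of $\mathcal C$ in characters therefore gives
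\[
|V|=\frac1{|\mathcal C^\perp|}\sum_{u\in\mathcal C^\perp}(-1)^{|u|}3^{n-|u|}\ge\frac{3^n}{n^D}.
\]
A linear map takes $\Lambda$ to $\Z^n$. Let $C$ be the product of the image of the cube with $[0,1]^d$. Our losses will ignore the continuous variables, so we regard $V$ as the action set.

Let $\gamma=c_1\sqrt{|V|/T}\le1$, where $c_1$ is a small constant. Let $\varphi$ be $\gamma2^{-n/D}$ times the extension of $h$ or of some $h_z$. With $U_1,\dots,U_T$ independent and uniform on $[0,1]$, define the losses
\[
f_t=U_t+\tfrac12U_t(1-U_t)\,\varphi.
\]
They are convex with values in $[0,1]$, and $\E f_t=\frac12+\frac1{12}\varphi$. At a point where $\varphi=s$, the observation has density $((1+s/2)^2-2sy)^{-1/2}$ at $y\in[0,1]$. This is smooth and positive on $[0,1]^2$. Hence the relative entropy between the observations for $s$ and $s'$ is $O((s-s')^2)$.

Fix a learner. Under $h$, some $z\in V$ is played at most $T/|V|\le T/4$ times in expectation. The instances given by $h$ and $h_z$ differ on $V$ only at $z$, and there by at most $\gamma$. By the chain rule, the relative entropy between the two laws of the play is $O(\gamma^2T/|V|)=O(c_1^2)$. For small $c_1$, their total variation distance is at most $1/4$.

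So under $h_z$, the point $z$ is played at most $T/2$ times in expectation. Every other action has $\varphi\ge\gamma2^{-n/D}$. The expected regret against $z$ is thus at least
\[
\frac{\gamma2^{-n/D}T}{24}\ge\frac{c_1}{24}\,3^{n/2}\,n^{-D/2}\,2^{-n/D}\sqrt T.
\]
Some realization of $U_1,\dots,U_T$ gives at least this regret, and the choice of $D$ completes the proof.
\end{proof}

%%====================================%%

\end{document}
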